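\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\TT{\mathcal T}
\def\AA{\mathcal A}
\def\OO{\mathcal O}
\def\Prob{\mathbb P}
\def\Ex{\mathbb E}
\def\ep{\varepsilon}
\def\la{\lambda}

\begin{document}

\title[Iterative roots of finite mappings]
{Iterative roots of finite mappings\\[6pt]
Asymptotics of the number of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05A16; Secondary 05A15, 20M20, 39B12, 60K05}
\keywords{Iterative roots, full transformation semigroup, random mappings,
pattern theorems, strong renewal theorem}

\begin{abstract}
We determine the asymptotic number of self-maps $g$ of an $n$-set for which
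the equation $X^k=g$ is solvable. For every $k\ge2$, their proportion is
asymptotic to $C_k\theta_k^n$, where $C_k>0$ and $0<\theta_k<1$. The constants
$\theta_k$ tend to $1/(e\Omega)=0.6486\ldots$, where $\Omega e^\Omega=1$, and
we find the exact order of the difference. We also show that almost every map
which is a proper power is a square. These results are the counterparts, for
arbitrary maps, of theorems of Blum, Larsen and Pouyanne on permutations. The
proofs use a decomposition of trees at vertices where all roots agree, a
pattern theorem, and the strong renewal theorem.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Whether a permutation is a $k$-th power can be read off from its cycle type.
For squares, this leads to Blum's identity \cite{Blum}
\begin{equation}\label{eq:Blum}
\sum_{n\ge0}\big\vert\{\sigma^2:\sigma\in S_n\}\big\vert\,\frac{z^n}{n!}
=\sqrt{\frac{1+z}{1-z}}\,\prod_{j\ge1}\cosh\frac{z^{2j}}{2j}.
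\end{equation}
There is a similar product for each $k$, from which one finds that the
proportion of $k$-th powers in $S_n$ is asymptotic to
\begin{equation}\label{eq:perm}
c_k\,n^{\phi(k)/k-1},
\end{equation}
with $\phi$ denoting Euler's function; see Larsen \cite{Larsen} and Pouyanne
\cite{Pouyanne}, and \cite{FFGPP} for a complete expansion.

We solve the corresponding problem for the semigroup $\TT_n$ of all self-maps
of $[n]=\{1,\dots,n\}$. Write $f^k$ for the $k$-th iterate of $f$, and put
\[
q_k(n)=\big\vert\{f^k:f\in\TT_n\}\big\vert .
\]
Criteria for the existence of an iterative square root were given by Isaacs
\cite{Isaacs} and, in $\TT_n$, by Snowden and Howie \cite{SH}. Higgins
\cite{Higgins} and Kozyra \cite{Kozyra} describe methods for finding such roots.
This work has not led to an enumeration. The values
\[
1,\ 3,\ 12,\ 100,\ 1075,\ 13356,\ 197764,\ 3403576,\ 66159405,\ 1438338070
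\]
of $q_2(1),\dots,q_2(10)$ are recorded in \cite{OEIS}, but we know of no
earlier asymptotic formula for $q_k(n)$, or for its exponential rate, for any
$k\ge2$.

The main result, Theorem~\ref{thm:main}, states that for every $k\ge2$ there
are positive constants $C_k$ and $\theta_k$ such that
\begin{equation}\label{eq:main}
q_k(n)\sim C_k\,\theta_k^{\,n}\,n^n,\qquad\text{as $n\to\infty$}.
\end{equation}
Thus, in contrast to \eqref{eq:perm}, the proportion of $k$-th powers is purely
exponential, whatever the arithmetic nature of $k$. The number $1/(e\theta_k)$
is the radius of convergence of a series counting certain classes of trees. We
have no closed form for $\theta_k$ or $C_k$. However, if $\Omega=0.5671\ldots$
is defined by $\Omega e^\Omega=1$, then Theorem~\ref{thm:theta} shows that
\begin{equation}\label{eq:theta}
\frac1{e\Omega}<\theta_k<1\qquad\text{and}\qquad
\theta_k-\frac1{e\Omega}\asymp(1-\Omega)^{k/2},\quad\text{as $k\to\infty$}.
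\end{equation}
For squares we obtain $0.787<\theta_2<0.866$. In Corollary~\ref{cor:proper} we
deduce that
\begin{equation}\label{eq:proper}
\big\vert\{f^k:f\in\TT_n,\ k\ge2\}\big\vert\sim C_2\,\theta_2^{\,n}\,n^n .
\end{equation}

The obstacle to a formula like \eqref{eq:Blum} is that the passage from $f$ to
$f^k$ splits each tree of $f$ into $k$ forests. These can usually be reassembled
in many ways, and the ambiguity is not local. We therefore decompose $f^k$ only
at vertices where all its roots are forced to agree. This gives exact functional
equations whose ingredients are not explicit, and most of the work consists in
showing that such vertices are frequent. The strategy is borrowed from the theory
of self-avoiding walks, namely from Kesten's irreducible bridges and pattern
theorem \cite{Kesten} and the separation of decay rates of Chayes and Chayes
\cite{CC}. We also use a tree-graph inequality in the manner of Aizenman and
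Newman \cite{AN}.

Sections~\ref{sec:trees} and \ref{sec:maps} contain the exact decompositions,
for trees and for maps respectively. Formula \eqref{eq:main} is proved in
Section~\ref{sec:asy}, and \eqref{eq:theta} and \eqref{eq:proper} in
Section~\ref{sec:theta}. The estimates quoted in Section~\ref{sec:asy} are proved
in Sections~\ref{sec:aux1} and \ref{sec:aux2}, which depend only on
Sections~\ref{sec:trees} and \ref{sec:maps}.

\section{The equation $X^k=g$ on trees}\label{sec:trees}
\noindent
Fix $k\ge2$. All structures are labelled, all generating functions are
exponential, and $A\preceq B$ denotes coefficientwise inequality. The letters
$c,C$ stand for positive constants which, unless stated otherwise, depend only
on $k$.

A \emph{limb} of length $\ell\ge1$ is a finite rooted tree with a distinguished
path $u_0,\dots,u_{\ell-1}$ starting at the root, its \emph{spine}. We extend the
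spine by \emph{formal} vertices $u_{-1},u_{-2},\dots$, which are neither labelled
nor counted. Let $f$ map each vertex to its parent, with $f(u_i)=u_{i-1}$ for all
$i$, and let $g=f^k$. The \emph{level} of a vertex is its distance from the root,
and that of a formal vertex $u_i$ is $i$. Levels are determined by $g$.

Two limbs belong to the same \emph{class} if they have the same vertices, the
same spine and the same map $g$. Let $G_\ell(z)$ be the generating function of the
classes of length $\ell$, and put
\[
G_0=1,\qquad G=\sum_{\ell\ge1}G_\ell,\qquad T=G_1=\sum_{n\ge1}t_nz^n .
\]
Classes of length $1$ are called \emph{tree classes}.

Suppose that several limbs are assembled by making the root of each, except the
first, a child of a prescribed spine vertex of an earlier one. The map $g$ of the
result is determined by the classes of the pieces: in each piece, one replaces
the formal vertices by the new ancestors of its root. Hence the generating
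function of the classes having a representative which can be cut up in a
prescribed way is at most the product of the generating functions of the pieces.
We call this a bound by \emph{dissection}. For example,
\begin{equation}\label{eq:sub}
G_{\ell+m}\preceq G_\ell\,G_m .
\end{equation}

Let $x$ be a vertex off the spine. It \emph{hangs} at the first spine vertex on
its $f$-orbit. If $g^a(x)$ is the first spine vertex, possibly formal, on its
$g$-orbit, then we call $g^a(x)$ the \emph{foot} and $a$ the \emph{depth} of $x$.
Let $H_i$ be the largest distance from $u_i$ of a vertex hanging there, and $D_i$
the largest depth of a vertex with foot $u_i$; empty maxima are $0$. The numbers
$D_i$ depend only on the class. A vertex hanging at $u_j$ at distance $h$ has
depth $a=\lceil h/k\rceil$ and foot $u_{j-(ka-h)}$. Therefore
\begin{equation}\label{eq:DH}
D_i=\max_{0\le r<k}\Big\lfloor\frac{H_{i+r}+r}{k}\Big\rfloor .
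\end{equation}
If $D_i\ge a\ge1$, then $H_{i+r}>k(a-1)$ for some $0\le r<k$. Consequently,
\begin{equation}\label{eq:run}
\begin{gathered}
\text{if $D_i\ge a$, then $i$ lies in an interval of $k$ integers}\\
\text{on which $D_j\ge a-1$.}
\end{gathered}
\end{equation}

The \emph{word} of the limb is $D_0D_1\cdots D_{\ell-k}$, which is empty if
$\ell<k$. The \emph{section} $[a,b)$ is the limb formed by $u_a,\dots,u_{b-1}$ and
the vertices hanging there. It is \emph{bare} if nothing hangs there. By
\eqref{eq:DH}, its word is the factor $D_a\cdots D_{b-k}$ of the word of the limb.

We next single out the vertices at which a tree class will be decomposed. Let $x$
be a vertex of level $m$, possibly formal, and let $i<m$ with $i\equiv m\pmod k$.
Define $D_i(x)$ to be the number $D_i$ obtained by taking the path to $x$ as the
spine. Equivalently, it is the largest $a$ such that the $g$-orbit of some vertex
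first meets that of $x$ after $a$ steps and at level $i$. So it depends only on
$g$.

Let $x,y$ have levels $m,m'$ with $\vert m-m'\vert=1$. They \emph{conflict} if,
possibly after interchanging them, there is an $i\le\min(m,m')-2k$ such that
\[
D_i(x)\ge2,\quad\text{while}\quad D_j(y)=0
\text{ for all $j\equiv m'\ (\mathrm{mod}\ k)$ with $\vert j-i\vert<k$}.
\]
Otherwise they are \emph{partners}. This relation has the following properties,
the first by \eqref{eq:run} and the second by definition.
\begin{enumerate}
\item[(P1)] For every representative $f$, the vertices $x$ and $f(x)$ are partners.
\item[(P2)] If $x,y$ are partners, then so are $g(x),g(y)$.
\end{enumerate}
A non-formal vertex $v$ is a \emph{cut} if the vertices $v_i=f^i(v)$ satisfy
\begin{enumerate}
\item[(C1)] $g^{-1}(v_{i+k})=\{v_i\}$ for $0\le i\le k$;
\item[(C2)] for $0\le i<k$, each of $v_i,v_{i+1}$ is the only vertex on its level
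which is a partner of the other.
\end{enumerate}
By (P1) and (C2), every representative then maps $v_i$ to $v_{i+1}$ for $i<k$,
and hence for all $i$, since it commutes with $g$. Thus the cuts and their
ancestors depend only on the class.

\begin{lemma}\label{lem:cut}
Let $v$ be a cut, and let $S$ be the subtree with root $v$.

{\em(i)} The class of $S$, and the class of the tree obtained by deleting
$S\setminus\{v\}$, do not depend on the representative.

{\em(ii)} Replacing $S$ by any other tree with root $v$ does not change the set of
cuts outside $S\setminus\{v\}$.
\end{lemma}

\begin{proof}
Let $m$ be the level of $v$. Children of the same vertex have the same image
under $g$, so by (C1) each of $v_1,\dots,v_k$ has only one child. Hence $S$
consists of the vertices of level at least $m$ whose $g$-orbit meets
$\{v_1,\dots,v_k\}$. Restricting $g$, we obtain (i).

For (ii), put $S^-=S\setminus\{v\}$ and $S^+=S\cup\{v_1,\dots,v_{2k}\}$. Both
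before and after the replacement, $v$ satisfies (C1) and
$g^{-1}(S^+)\subseteq S^+$.

We claim that $\min(D_i(x),2)$ is unchanged for $x\notin S^-$. Only vertices
whose level is congruent to that of $x$ modulo $k$ contribute to $D_i(x)$. Let
$x'\in S^-$ be such a vertex. If $x\in\{v_0,\dots,v_{2k}\}$, then the $g$-orbit of
$x'$ passes through $x$, so $x'$ contributes nothing. If $x\notin S^+$, then the
$g$-orbit of $x$ avoids $S^+$, while that of $x'$ contains two of
$v_1,\dots,v_{2k}$. If $x'$ contributes to $D_i(x)$, then the higher of these two
already gives $D_i(x)\ge2$. This proves the claim. Hence the partner relation
outside $S^-$ is unchanged. In particular, $v$ remains a cut.

Now let $w\notin S$, so that no ancestor of $w$ lies in $S$. A vertex with one
$g$-preimage in $S^-$ has all its $g$-preimages there, so the validity of (C1)
for $w$ is unchanged. For (C2), it remains to note that no $y\in S^-$ has a
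partner $x\notin S$. Such an $x$ would have level at least $m$, and so lie
outside $S^+$. Apply $g$ to $x$ and $y$ until the lower of their levels lies in
$[m-k,m-1]$. By (P2), we obtain a partner outside $S^+$ of one of
$v_0,\dots,v_k$, contradicting (C2) for $v$.
\end{proof}

A cut is \emph{proper} if it is not the root. A \emph{block} is a tree class $B$
all of whose proper cuts are leaves. With $\kappa(B)$ denoting the number of
proper cuts, let
\[
\Phi(z,y)=\sum_B\frac{z^{\vert B\vert-\kappa(B)}\,y^{\kappa(B)}}{\vert B\vert!},
\]
the sum being over the blocks on $[n]$, $n\ge1$. Let $R_\ell$ be the generating
function of the limb classes of length $\ell$ with no proper cut on the spine, and
put $R=\sum_{\ell\ge1}R_\ell$.

\begin{proposition}\label{prop:trees}
We have
\begin{equation}\label{eq:TG}
T=\Phi(z,T)\qquad\text{and}\qquad G=R+\Phi_y(z,T)\,G .
\end{equation}
\end{proposition}

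\begin{proof}
Call a proper cut \emph{minimal} if no other proper cut is among its ancestors.
The subtrees at the minimal cuts are disjoint. Reduce them to their roots, one at
a time. By Lemma~\ref{lem:cut}, this gives a block whose proper cuts are the former
minimal cuts; we call it the \emph{root block}. By the same lemma, grafting
arbitrary tree classes onto the proper cuts of a block is the inverse operation.
Each graft contributes a factor $T/z$, which proves the first equation.

Likewise, $z\Phi_y(z,T)$ counts the tree classes with a marked minimal cut which
is a leaf. A limb class with a proper cut on its spine splits at the lowest such
cut into an object of this kind and an arbitrary limb class. The latter
contributes a factor $G/z$, which proves the second equation.
\end{proof}

\section{The equation $X^k=g$ in $\TT_n$}\label{sec:maps}
\noindent
Let $g=f^k$ be a self-map of a finite set. Then $f$ and $g$ have the same cyclic
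points. The permutation $\pi$ which $f$ induces on them is called a \emph{frame}
of $g$, and $(g,\pi)$ is a \emph{framed map}. Let $P(z)=\sum p_nz^n$ be the
generating function of framed maps, and $\mu(g)$ the number of frames of $g$. Then
\begin{equation}\label{eq:qp}
q_k(n)=n!\,p_n\,\Ex_n(1/\mu),
\end{equation}
where $\Ex_n$ refers to the uniform distribution on framed maps on $[n]$. A cycle
of $\pi$ is \emph{loose} if some other frame of $g$ differs from $\pi$ at one of
its points.

The vertex sets of the components of $f$ are determined by $(g,\pi)$. Hence a
framed map is a set of connected ones, one for each cycle of $\pi$. In a connected
framed map, number the cyclic points $u_i$, $i\in\mathbb Z/\ell\mathbb Z$, so that
$\pi(u_i)=u_{i-1}$. Feet, depths, sections and the numbers $H_i,D_i$ are defined as
before, and \eqref{eq:DH} and \eqref{eq:run} hold with indices modulo $\ell$.
Opening the cycle of a root gives a limb, whose class determines the framed map.
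So the generating function $K_\ell$ of connected framed maps with cycle length
$\ell$ satisfies $K_\ell\preceq G_\ell$, and bounds by dissection remain valid.

A \emph{joint} of a limb class or connected framed map is an index $i$ with
\[
D_{i-k-1}>0,\qquad D_{i-k}=\dots=D_{i-1}=0,
\]
where for a limb we require $k<i\le\ell$. A limb class is \emph{sealed} if no
vertex has a formal foot. We introduce the following generating functions:
\begin{itemize}
\item $K^0$ and $G^0$ count the connected framed maps and the limb classes,
respectively, which have no joint;
\item $\alpha$ counts the limb classes whose only joint is their length $\ell$;
\item $\la$ counts the sealed classes among the latter, called \emph{segments};
\item $\beta-1$ counts the sealed limb classes without a joint.
\end{itemize}

\begin{proposition}\label{prop:maps}
We have
\begin{equation}\label{eq:PG}
P=\frac{\exp K^0}{1-\la}\qquad\text{and}\qquad G=G^0+\frac{\alpha\beta}{1-\la}.
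\end{equation}
\end{proposition}

\begin{proof}
Divide a representative into sections, separating $u_{i-1}$ from $u_i$ at every
joint $i$. A vertex hanging at $u_j$ has its foot among $u_{j-k+1},\dots,u_j$, and
none of $u_{i-k},\dots,u_{i-1}$ is a foot. So no joint separates a vertex from its
foot. It follows that the classes of the sections do not depend on the
representative, that each section retains its numbers $D_j$, and that sections
beginning at a joint are sealed.

Conversely, attaching a sealed class above a joint $i$ changes none of the $D_j$.
It creates no joints besides those of the two pieces, since none of
$i+1,\dots,i+k$ can be a joint. This gives the formula for $G$. It also shows that
the connected framed maps with a joint correspond bijectively to the cycles of
segments, which are counted by $-\log(1-\la)$. The formula for $P$ follows by
exponentiation.
\end{proof}

\section{Asymptotics of the number of $k$-th powers in $\TT_n$}\label{sec:asy}
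\noindent
Let $\rho=\rho_k$ be the radius of convergence of $T$. Distinct labelled paths,
rooted at an end, lie in distinct classes. Thus $1\le t_n\le n^{n-1}/n!$ and
$1/e\le\rho\le1$. Let $\AA$ be the space of series $A=\sum a_nz^n$ with
\[
\Vert A\Vert=\sup_{n\ge0}\,(n+1)^{3/2}\rho^n\vert a_n\vert<\infty .
\]
It is complete, and $\Vert AB\Vert\le C\Vert A\Vert\,\Vert B\Vert$. So it is closed
under exponentiation.

We need the following case of the strong renewal theorem of Doney \cite{Doney};
see also the introduction of \cite{CD}.

\begin{theorem}[Doney]\label{thm:Doney}
Let $(\omega_n)_{n\ge1}$ be a probability distribution whose support has greatest
common divisor $1$. Suppose that $\omega_n=\OO(n^{-3/2})$ and
$\sum_{j>n}\omega_j\sim\gamma n^{-1/2}$ with $\gamma>0$. Then
\[
[z^n]\,\frac1{1-\sum_j\omega_jz^j}\sim\frac1{\pi\gamma\sqrt n},
\qquad\text{as $n\to\infty$}.
\]
\end{theorem}

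\begin{theorem}\label{thm:main}
Let $k\ge2$ and $\theta_k=1/(e\rho_k)$. There is a constant $C_k>0$ such that
\[
q_k(n)\sim C_k\,\theta_k^{\,n}\,n^n,\qquad\text{as $n\to\infty$}.
\]
\end{theorem}

\begin{proof}
We first estimate $p_n$. The word $1\,0^k$ belongs to the limb of length $2k$ with
a single leaf hanging at $u_{k-1}$. It does not occur in the word of any class
counted by $G^0$, $\alpha$, $\beta$ or $\la$, nor in an opened cycle without a
joint. By Lemma~\ref{lem:coeff}, these four series and $K^0$ lie in $\AA$. Now
\eqref{eq:PG} and Lemma~\ref{lem:sing} give
\[
1-\la(z)=\frac{\alpha(z)\beta(z)}{G(z)-G^0(z)}\sim c\sqrt{1-z/\rho},
\qquad\text{as $z\uparrow\rho$}.
\]
Hence the numbers $\omega_n=\rho^n[z^n]\la$ form a probability distribution. Its
tails are monotone and have generating series $(1-\la(\rho z))/(1-z)$. By
Karamata's Tauberian theorem they are asymptotic to $\gamma n^{-1/2}$ with
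$\gamma>0$. For each $\ell>k$, the limb of length $\ell$ with a single leaf hanging
at $u_{\ell-2}$ is a segment. So Theorem~\ref{thm:Doney} applies, and
$\rho^n[z^n](1-\la)^{-1}\sim c_0n^{-1/2}$ with $c_0>0$. For $A\in\AA$ it follows
that
\begin{equation}\label{eq:transfer}
\rho^n[z^n]\,\frac{A}{1-\la}=\big(c_0A(\rho)+o(1)\big)\,n^{-1/2}.
\end{equation}
Indeed, dominated convergence applies to the terms of $A$ of degree at most
$n/2$, and the others contribute $\OO(1/n)$. In particular,
\begin{equation}\label{eq:pn}
p_n\sim c_0\,e^{K^0(\rho)}\rho^{-n}n^{-1/2}.
\end{equation}

Next, let $\delta_n(L)$ be the probability that a uniform framed map on $[n]$ has a
loose cycle of length greater than $L$. Let $L$ be large. By Lemma~\ref{lem:loose},
some union of components then belongs to a family $\mathcal B_\ell$ with $\ell>L$,
whose generating function satisfies $B_\ell(\rho)\le Ce^{-c\ell}$ and
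$\Vert B_\ell\Vert\le C\ell^6$. By \eqref{eq:pn},
\[
\delta_n(L)\le\sum_{\ell>L}\frac{[z^n]B_\ell P}{p_n}
\le C\sqrt n\,\sum_{\ell>L}\sum_{j\le n}\frac{\rho^j[z^j]B_\ell}{\sqrt{n-j+1}}.
\]
The terms with $j\le n/2$ contribute at most $Ce^{-cL}$, and those with
$\ell>\log^2n$ contribute $o(1)$. By the bound on $\Vert B_\ell\Vert$, the rest
contribute $\OO(n^{-1/2}\log^{14}n)$. Thus
\begin{equation}\label{eq:delta}
\limsup_{n\to\infty}\delta_n(L)\le Ce^{-cL}.
\end{equation}

Let $(g_L,\pi_L)$ be the union of the components with cycle length at most $L$.
Such framed maps have generating function $P_L=\exp(K_1+\dots+K_L)$, and
$K_1,\dots,K_L\in\AA$ by Lemma~\ref{lem:coeff}. Apply \eqref{eq:transfer} with
$A=\exp(K^0-K_1-\dots-K_L)$. We find that the probability that $g_L$ has $j$ points
tends to $\rho^j[z^j]P_L/P_L(\rho)$. These limits sum to $1$, and $(g_L,\pi_L)$ is
uniform given its set of points. Hence $\Ex_n(1/\mu(g_L))$ converges for each $L$.

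Suppose that no cycle longer than $L$ is loose. Then every $k$-th root of $g$
agrees with $\pi$ on these cycles. Since it commutes with $g$, it preserves the
domain of $g_L$ and its complement, and so $\mu(g)=\mu(g_L)$. Therefore
\[
\big\vert\Ex_n(1/\mu(g))-\Ex_n(1/\mu(g_L))\big\vert\le\delta_n(L),
\]
and \eqref{eq:delta} shows that $\Ex_n(1/\mu)$ converges. To see that the limit is
positive, choose $L$, and then $M$, so that for large $n$ we have
$\delta_n(L)\le\frac12$, and $g_L$ has more than $M$ points with probability at
most $\frac14$. Then $\Ex_n(1/\mu)\ge1/(4\,M!)$.

The theorem now follows from \eqref{eq:qp}, \eqref{eq:pn} and Stirling's formula.
\end{proof}

\section{The constants $\theta_k$ and the number of proper powers}\label{sec:theta}
\noindent
To estimate $\theta_k$ we use an elementary criterion, similar in spirit to those
for squares in \cite{SH,Higgins}. For a self-map $\varphi$ of a finite set $Y$, call
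the points of $Y\setminus\varphi(Y)$ \emph{tips}. For $y\in Y$, let $\nu(y)$ be the
number of pairs $(t,i)$ such that $t$ is a tip, $0\le i<k$ and $\varphi^i(t)=y$.
The sum of the $\nu(y)$ is $k$ times the number of tips.

\begin{lemma}\label{lem:crit}
Let $Y\subseteq[n]$, $g:[n]\to Y$ and $\varphi:Y\to Y$. The following are equivalent.

{\em(i)} The image of $g$ is $Y$, and $\varphi$ extends to a $k$-th root of $g$.

{\em(ii)} We have $\varphi^k=g\vert_Y$, and each $y\in Y$ has at least $\nu(y)$
preimages under $g$ outside $Y$.
\end{lemma}

\begin{proof}
Let $f$ be a root as in (i), and for each tip $t$ choose $x_t$ with $f^k(x_t)=t$.
Since $t$ is not in the image of $f^{k+1}$, the points $f^i(x_t)$, $0\le i<k$, lie
outside $Y$. They are all distinct, because the orbit of $f^i(x_t)$ enters $Y$ at
$t$ after $k-i$ steps. As $g(f^i(x_t))=\varphi^i(t)$, we obtain (ii).

Given (ii), choose distinct points $x_{t,i}\notin Y$ with
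$g(x_{t,i})=\varphi^i(t)$. Extend $\varphi$ to a map $f$ by
$x_{t,0}\mapsto\dots\mapsto x_{t,k-1}\mapsto t$. Then $f^k=g$ wherever $f$ is
defined, and each $y\in Y$ is of the form $f^k(y')$. For any remaining point $x$,
with $g(x)=y$ say, put $f(x)=f(y')$.
\end{proof}

In this section we write
\[
\xi=ze^z,\qquad \ep=(1-e^{-z})^k .
\]
A point of $Y$, together with its $g$-preimages outside $Y$, has generating
function $\xi$. If at least one such preimage is required, this becomes
$\xi(1-e^{-z})$.

\begin{theorem}\label{thm:theta}
At $z=\rho_k$ we have $\xi<1$ and
\begin{equation}\label{eq:bounds}
\xi-1-\log\xi\le\ep\xi,\qquad \ep\,\xi^{2k}\le(1-\xi)^2 .
\end{equation}
Consequently, \eqref{eq:theta} holds.
\end{theorem}

\begin{proof}
We begin with the second inequality. Build a connected map $\varphi$ by closing up
a sequence of pieces of two kinds: a single cyclic point, or $k$ consecutive cyclic
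points $u_{i-k+1},\dots,u_i$ with a path of at least $k$ points hanging at $u_i$.
Mark the first cyclic point of the first piece, and add points outside $Y$ as in
Lemma~\ref{lem:crit}(ii). The generating function of a piece is then
\[
A=\xi+\frac{\ep\,\xi^{2k}}{1-\xi}.
\]
The resulting marked framed map determines the sequence. Indeed, $Y$ is the image
of $g$. Reading upwards from the mark, the next piece is of the second kind exactly
when its first point is the foot of a point of $Y$. The position of a point on a
path is determined by its foot and depth. Hence $\sum_{r\ge1}A^r\preceq zP'(z)$, so
that $\xi<1$ and $A<1$ for $z<\rho_k$. Letting $z\uparrow\rho_k$, we obtain $\xi<1$
and the second inequality.

For the first, note that $\sum_{i\ge j}z^i/i!\le e^z(1-e^{-z})^j$ for $z>0$: if a
Poisson process of rate $1$ has $j$ arrivals by time $z$, then each of the first $j$
waiting times is at most $z$. A root of $g$ preserves the image of $g$, so
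Lemma~\ref{lem:crit} gives
\begin{equation}\label{eq:upper}
\sum_{n\ge0}q_k(n)\frac{z^n}{n!}\le
\sum_{m\ge0}\frac{\xi^m}{m!}\sum_{\varphi\in\TT_m}\ep^{\#\{\text{tips of }\varphi\}}
=\sum_{r\ge0}(\xi e^U)^r .
\end{equation}
Here $U=\xi(e^U-1+\ep)$ counts rooted trees with weight $\xi$ per vertex and $\ep$
per leaf. Suppose that
\begin{equation}\label{eq:cond}
\xi<1\qquad\text{and}\qquad\ep\xi<\xi-1-\log\xi .
\end{equation}
Then some $U_0$ slightly smaller than $-\log\xi$ satisfies
$\xi(e^{U_0}-1+\ep)\le U_0$. Induction on the height of the trees gives $U\le U_0$,
so \eqref{eq:upper} is finite. By Theorem~\ref{thm:main}, its left-hand side diverges
for $z\ge\rho_k$. Thus \eqref{eq:cond} implies $z<\rho_k$, which proves the first
inequality.

Now let $z=\rho_k$. From $\xi<1$ we get $\rho_k<\Omega$. From
$\xi-1-\log\xi\le\ep\xi<\xi-z$ we get $\rho_k>1/e$. Finally, \eqref{eq:bounds} gives
\[
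\ep\,\xi^{2k}\le(1-\xi)^2\le2\ep\le2(1-\Omega)^k .
\]
So $\Omega-\rho_k\asymp1-\xi$ is exponentially small in $k$. It follows that
$\xi^{2k}\to1$ and $\ep\sim(1-\Omega)^k$, whence
$\Omega-\rho_k\asymp(1-\Omega)^{k/2}$.
\end{proof}

\begin{example}
Let $k=2$. At $z=0.425$ we have $\ep\xi=0.0779\ldots$ and
$\xi-1-\log\xi=0.0807\ldots$, so $\rho_2>0.425$ by \eqref{eq:cond}.

For an upper bound we refine the construction above. A \emph{twig} is a tip attached
directly to a point of $Y$ at which $\nu$ would otherwise vanish. Adding a twig
replaces the factor $\xi$ of that point by $\eta=z^2(e^z-1)^2$. Put
$\zeta=\xi+\eta$. A piece of the first kind is now a cyclic point $u_i$, with or
without a twig at $u_{i+1}$; such a twig has foot $u_i$ and depth $1$. A piece of the
second kind consists of $u_{i-1},u_i$ and a path of at least three points hanging at
$u_i$, each of which, except the three farthest from $u_i$, may carry a twig. This
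gives
\[
A=\zeta+\frac{\xi^3\eta}{1-\zeta}.
\]
The sequence can again be recovered. A piece is of the second kind exactly when its
first point is the foot of a point of $Y$ of depth $2$. In such a piece, feet and
depths determine the distances from $u_i$. The two largest distances are attained in
$Y$ only by the last two points of the path. Their $g$-orbits give the path, and hence
the twigs.

As before, $\xi^3\eta\le(1-\zeta)^2$ for $z\le\rho_2$. At $z=0.467$, however,
$\xi^3\eta=0.0319\ldots$ and $(1-\zeta)^2=0.0316\ldots$. Therefore
\begin{equation}\label{eq:rho2}
0.425<\rho_2<0.467,\qquad 0.787<\theta_2<0.866 .
\end{equation}
For comparison, the quotient of $q_2(10)/10^{10}$ by $q_2(9)/9^9$ is $0.842\ldots$.
\end{example}

\begin{corollary}\label{cor:proper}
The number of maps in $\TT_n$ which are $k$-th powers for some $k\ge2$ is asymptotic
to $C_2\theta_2^{\,n}n^n$. All but an exponentially small proportion of them are
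squares.
\end{corollary}

\begin{proof}
For $k=3$ and $z=0.467$ we have $\xi=0.7449\ldots$, $\ep\xi=0.0386\ldots$ and
$\xi-1-\log\xi=0.0393\ldots$, so \eqref{eq:cond} holds. The bound \eqref{eq:upper}
decreases with $k$. Hence $q_k(n)=\OO(n!\,z^{-n})$, uniformly for $k\ge3$. A $k$-th
power with $k>n$ permutes its image, and the maps which do so have generating function
$1/(1-\xi)$. So the exponents $k\ge3$ together account for $\OO(n\cdot n!\,z^{-n})$
maps. The assertion follows from Theorem~\ref{thm:main} and \eqref{eq:rho2}.
\end{proof}

\section{Auxiliary lemmas I: patterns, cuts, and the singularity of $T$}
\label{sec:aux1}
\noindent
From now on, the \emph{weight} of a family is the value of its generating function at
$\rho$. Weights of pairs are multiplicative.

\begin{lemma}\label{lem:G}
We have $G(z)<\infty$ for $0<z<\rho$, and $G_\ell(\rho)\le\rho^{-k}$ for all $\ell$.
In particular, $\tau=T(\rho)$ is finite.
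\end{lemma}

\begin{proof}
A limb class is determined by its tree class and its top $\min(k,\ell)$ spine
vertices. So $G\preceq\sum kn^kt_nz^n$, which gives the first assertion. Concatenate
$r$ limbs of length $\ell$, each preceded by a bare section of length $k$. Every vertex
off the spine has its foot in its own limb or in the preceding bare section. So the
class of the result determines the classes of the pieces. Hence
$(z^kG_\ell(z))^r\le G(z)$ for all $r$, and $z^kG_\ell(z)\le1$ for $z<\rho$. Now let
$z\uparrow\rho$.
\end{proof}

A \emph{pattern} is a tuple $E=(E_1,\dots,E_s)$, $s\in\{1,2\}$, of limbs of a common
length $L\ge k$; we specify it by its words. An $s$-tuple of limb classes of a common
length \emph{avoids} $E$ if there is no position at which the words of
$E_1,\dots,E_s$ occur simultaneously in the respective words of the tuple. Let
$e_\ell$ be the weight of the tuples of length $\ell$ which avoid $E$, with $e_0=1$.

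\begin{lemma}\label{lem:pattern}
For every pattern, $e_\ell$ decays exponentially in $\ell$. If $E$ is a single bare
limb of length $L$, then $\sum_\ell e_\ell\le CL\rho^{-L}$, with $C$ independent of $L$.
\end{lemma}

\begin{proof}
A \emph{separator} is a relabelled copy of $E$ with bare sections of length $k$ added
at both ends of each limb. Let $w>0$ be the weight of the classes of separators. Take
$r$ avoiding tuples of lengths at most $N$, follow each by a separator, and concatenate
in each coordinate.

An occurrence of $E$ in the result corresponds to an interval of $L$ spine positions,
which must meet a separator. So there are at most $r(2L+2k)\le4rL$ occurrences. Given
the classes of the result, there are therefore at most $\binom{4rL}{r}\le(4eL)^r$
possibilities for the positions of the separators. Given these positions, the classes
of all pieces are determined, as in Lemma~\ref{lem:G}. The result has length at most
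$r(N+3L)$, so by that lemma
\[
\Big(w\sum_{\ell\le N}e_\ell\Big)^r\le(4eL)^r\,r(N+3L)\,\rho^{-ks}.
\]
Letting $r\to\infty$ and then $N\to\infty$, we obtain $\sum e_\ell\le4eL/w$. For a bare
limb, $w=\rho^{L+2k}$. By dissection, $e_{\ell+m}\le e_\ell e_m$, and a summable
submultiplicative sequence decays exponentially.
\end{proof}

By \eqref{eq:DH}, a path of $3k$ vertices hanging from an otherwise bare limb produces
$k$ consecutive letters $3$. Hence
\[
W=0^{2k}\,3^k\,0^{2k}
\]
is the word of a limb. We write $a_\ell$ and $b_\ell$ for the numbers $e_\ell$ belonging
to the patterns $W$ and $(W,0^{5k})$, respectively. The next lemma shows that cuts are
frequent.

\begin{lemma}\label{lem:R}
We have $R_\ell(\rho)\le Ce^{-c\ell}$.
\end{lemma}

\begin{proof}
Let $L\ge4k$ be an integer to be chosen, and consider a limb of length $\ell$ with no
proper cut on its spine. Call $p$ a \emph{key} if $L\le p<\ell$ and the section
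$[p-L,p)$ is bare. Then $u_p$ satisfies (C1), so it violates (C2). Hence a vertex $y$
off the spine is a partner of a spine vertex $u$, where both have levels in $[p-k,p]$.
The vertex $y$ hangs at some $u_q$ with $q<p-L$.

Let $y_j$ be the ancestor of $y$ at level $j$. The subtree with root $y_{q+1}$ and
spine $y_{q+1},\dots,y_{p-3k}$ will be called the \emph{rival} of $p$. Divide it into
three sections, with spine levels
\[
[q+1,p-L),\qquad[p-L,p-3k),\qquad\{p-3k\};
\]
the first may be empty. In the words of the first two, the letters at levels $i$
congruent to that of $y$ modulo $k$ are the numbers $D_i(y)$. If $W$ occurred there at
the same levels as $0^{5k}$ in the original limb, then $y$ and $u$ would conflict. So
the first section of the rival and the section $[q+1,p-L)$ of the limb together avoid
$(W,0^{5k})$, and the second section of the rival avoids $W$.

Call the section $[q+1,p)$ together with the rival an \emph{arc}. Give each vertex of
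the original spine an additional weight $x\ge1$. The pieces of an arc then have total
weight at most
\[
A(x)=\tau\,a_{L-3k}\,(\rho x)^L\sum_{m\ge0}b_mx^m .
\]

We dissect the limb from the top. Put $q_0=\ell-1$. Given $q_j$, let $p_{j+1}$ be the
largest key not exceeding $q_j$, and let its rival hang at $u_{q_{j+1}}$. If there is no
such key, put $p_{j+1}=0$ and stop. The arcs so obtained are disjoint. What remains are
the \emph{gaps}. Each consists of a section $[p_{j+1},q_j)$, possibly empty, and the
tree at $u_{q_j}$, from which the rival is removed if $j\ge1$.

By the choice of $p_{j+1}$, the section $[p_{j+1},q_j)$ contains no bare section of
length $L$. Since $D_i=0$ implies $H_{i+k-1}=0$, it avoids the word $0^L$, which belongs
to the bare limb of length $L+k-1$. With $e_m$ referring to this pattern, a gap has
weight at most $N(x)=\tau x\sum_me_mx^m$. Thus
\[
\sum_{\ell\ge1}R_\ell(\rho)\,x^\ell\le\sum_{r\ge0}N(x)^{r+1}A(x)^r .
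\]
By Lemma~\ref{lem:pattern}, $N(1)A(1)\le CL\,a_{L-3k}$ with $C$ independent of $L$. Fix
$L$ so that this is less than $1$. By the same lemma, $N$ and $A$ have radii of
convergence greater than $1$. Hence $N(x)A(x)<1$ for some $x>1$.
\end{proof}

\begin{lemma}\label{lem:sing}
All partial derivatives of $\Phi$ are finite at $(\rho,\tau)$, and
\[
G(z)\sim c\,(1-z/\rho)^{-1/2},\qquad\text{as $z\uparrow\rho$}.
\]
\end{lemma}

\begin{proof}
Mark vertices $x_1,\dots,x_p$, not necessarily distinct, in a representative of a tree
class. Suppose that the path from the root to $x_i$ contains $\ell_i\ge0$ vertices which
are not on the earlier paths. These vertices, with the unmarked branches hanging from
them, form a limb of length $\ell_i$. There are at most $\ell_1+\dots+\ell_p$
possibilities for its point of attachment, or for $x_i$ itself if $\ell_i=0$. By
dissection, the marked classes arising in this way have weight at most
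\begin{equation}\label{eq:tg}
(\ell_1+\dots+\ell_p)^p\,G_{\ell_1}(\rho)\cdots G_{\ell_p}(\rho).
\end{equation}

Write $\langle\cdot\rangle$ for summation over tree classes, a class on $[n]$ having
weight $\rho^n/n!$. Let $Z_h$ be the number of vertices on levels $0,\dots,h$. By
\eqref{eq:tg} and Lemma~\ref{lem:G}, $\langle Z_h^p\rangle=\OO(h^{2p})$ for each fixed
$p$. If the root block $B$ has height $h\ge1$, then $\vert B\vert\le Z_h$, and there is a
spine of length $h$ without a proper cut. The Cauchy--Schwarz inequality and
Lemma~\ref{lem:R} give
\[
\langle\vert B\vert^p\rangle\le
\tau+\sum_{h\ge1}\big(R_h(\rho)\,\langle Z_h^{2p}\rangle\big)^{1/2}<\infty .
\]
The left-hand side equals
$\sum_B\vert B\vert^p\rho^{\vert B\vert-\kappa(B)}\tau^{\kappa(B)}/\vert B\vert!$, so the
first assertion follows.

Suppose that $G(\rho)<\infty$. Then $G_\ell(\rho)\le Ce^{-c\ell}$ by \eqref{eq:sub}. Sum
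\eqref{eq:tg} over all $\ell_i$, using $m^p\le p!\,(2/c)^pe^{cm/2}$. This gives
$\sum_nn^pt_n\rho^n\le p!\,C^p$ for all $p\ge1$. Hence $T$ converges beyond $\rho$, which
is absurd.

So $G(\rho)=\infty$, whereas $R(\rho)<\infty$. By \eqref{eq:TG},
$\Phi_y(z,T)=1-R/G$ for $z<\rho$, and thus $\Phi_y(\rho,\tau)=1$. Since
$\Phi(\rho,\tau)=\tau$ and $\Phi(\rho,0)>0$, the function $\Phi(\rho,\cdot)$ is not
affine, so $\Phi_{yy}(\rho,\tau)>0$. Put $\delta=\rho-z$ and $\Delta=\tau-T(z)$. With all
derivatives taken at $(\rho,\tau)$, Taylor expansion of $T=\Phi(z,T)$ yields
\[
\tfrac12\Phi_{yy}\Delta^2=\Phi_z\delta+\OO(\delta^2+\delta\Delta+\Delta^3).
\]
Therefore $\Delta\sim c\sqrt\delta$ and $1-\Phi_y(z,T(z))\sim\Phi_{yy}\Delta$. The second
assertion now follows from \eqref{eq:TG}.
\end{proof}

\begin{lemma}\label{lem:coeff}
We have $\Vert G_\ell\Vert\le C\ell^{5/2}$ for $\ell\ge1$. The generating function of all
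limb classes which avoid the word of a given limb of length at least $k$ lies in $\AA$.
\end{lemma}

\begin{proof}
We first show that $T\in\AA$. Let $(X_i,Y_i)$, $i\ge1$, be independent random vectors with
probability generating function $\Phi(\rho z,\tau y)/\tau$. Then $X_i\ge1$, and all moments
are finite by Lemma~\ref{lem:sing}. Lagrange inversion gives
$T=\sum_{m\ge1}m^{-1}[y^{m-1}]\Phi(z,y)^m$, that is,
\[
\frac{t_n\rho^n}{\tau}=\sum_{m\ge1}\frac1m\,
\Prob\big(X_1+\dots+X_m=n,\ Y_1+\dots+Y_m=m-1\big).
\]
The events on the right are disjoint. Put $m_0=\lfloor n/(2\Ex X_1)\rfloor$. The terms with
$m\le m_0$ contribute at most $\Prob(X_1+\dots+X_{m_0}\ge n)$, which is $\OO(n^{-2})$ by
the fourth moment bound.

For the other terms, $1/m=\OO(1/n)$. Condition on all the $X_i$, which leaves at most one
possible $m$. Outside an event of exponentially small probability, at least $cn$ of
$X_1,\dots,X_{m_0}$ equal $1$. Given $X_i=1$, the variable $Y_i$ takes both values $0$ and
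$1$ with positive probability, as the blocks with one and two vertices show. Hence the sum
of the corresponding $Y_i$ takes any given value with probability $\OO(n^{-1/2})$. This
proves that $t_n\rho^n=\OO(n^{-3/2})$.

A limb of length $\ell$ with $n$ vertices has a section of length $1$ with at least
$n/\ell$ vertices. By dissection,
\[
\rho^n[z^n]G_\ell\le C\,(n/\ell)^{-3/2}\sum_{i=0}^{\ell-1}G_i(\rho)\,G_{\ell-1-i}(\rho),
\]
and Lemma~\ref{lem:G} gives the first assertion. For classes avoiding a word, each
$G_j(\rho)$ may be replaced by $e_j$. The resulting bounds are summable over $\ell$ by
Lemma~\ref{lem:pattern}.
\end{proof}

\section{Auxiliary lemmas II: rigidity of long cycles}\label{sec:aux2}
\noindent
It remains to show that long cycles are rarely loose.

\begin{lemma}\label{lem:loose}
For all large $\ell$ there is a family $\mathcal B_\ell$ of framed maps, closed under
relabelling, with the following properties.

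{\em(i)} If the longest loose cycle of a framed map has length $\ell$, then one of its
components, or the union of two of them, belongs to $\mathcal B_\ell$.

{\em(ii)} Its generating function satisfies $B_\ell(\rho)\le Ce^{-c\ell}$ and
$\Vert B_\ell\Vert\le C\ell^6$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pattern}, we may fix $s_0\ge1$ and $c>0$ with $b_s\le e^{-cs}$ for
$s\ge s_0$. Put $M=ks_0$ and
\[
W^*=0^{M+1}\big(3^k\,0^{M+1}\big)^k .
\]
This is the word of a limb, and its $k$ factors $3^k$ begin in all residue classes modulo
$k$. Say that a connected framed map has \emph{shift} $s$ if there is no $j$ such that, in
the periodic sequence $(D_i)$, the word $W$ begins at $j$ and $0^{5k}$ begins at $j+s$. Let
$\mathcal B_\ell$ consist of
\begin{enumerate}
\item[(a)] the connected framed maps with cycle length $\ell$ which have a shift $s$ with
$s_0\le\vert s\vert\le\ell/2$;
\item[(b)] the connected framed maps with cycle length $\ell$ in whose sequence $(D_i)$ the
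word $W^*$ does not occur;
\item[(c)] the framed maps with two components, of cycle lengths $\ell$ and $\ell'$ with
$\ell/(4k)\le\ell'\le\ell$, which have sections of length $\ell'$ forming a pair that avoids
$(W,0^{5k})$.
\end{enumerate}

In (a), dissect the cycle into $\lfloor\ell/(2\vert s\vert)\rfloor$ pairs of adjacent
sections of length $\vert s\vert$ and one further section. Each pair, suitably ordered, avoids
$(W,0^{5k})$. So these maps have weight at most $\ell\rho^{-k}e^{-c\ell/4}$. The weight in (b)
decays exponentially by Lemma~\ref{lem:pattern}. The weight in (c) is at most
$\rho^{-k}\sum_{\ell'\ge\ell/(4k)}b_{\ell'}$. Moreover,
$B_\ell\preceq G_\ell(1+G_1+\dots+G_\ell)$. Together with Lemma~\ref{lem:coeff}, this proves
(ii).

For (i), let $Z$ be a loose cycle of $(g,\pi)$ of maximal length $\ell$, and let $\sigma$ be a
frame of $g$ which differs from $\pi$ on $Z$. For a cyclic point $w$, the largest depth $D(w)$
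of a point with foot $w$ depends only on $g$. Call a set
$\{x,\sigma x,\dots,\sigma^{k-1}x\}$ a \emph{$\sigma$-run}. By \eqref{eq:run}, applied to
$(g,\sigma)$, a point $w$ with $D(w)\ge a$ lies in a $\sigma$-run on which $D\ge a-1$. This run
contains one of $\sigma w$, $g^{-1}\sigma w$, and one of $\sigma^{-1}w$, $g\sigma^{-1}w$.

For $v\in Z$ and $i\in\mathbb Z$, put $D_i=D(\pi^{-i}v)$ and $D'_i=D(\pi^{-i}\sigma v)$. Since
$\sigma$ commutes with $\pi^k=g$ on the cyclic points, we have, whenever $k\mid i$,
\begin{equation}\label{eq:shadow}
\begin{aligned}
D_i\ge3&\ \Longrightarrow\ \max(D'_i,D'_{i+k})\ge2,\\
D'_i\ge2&\ \Longrightarrow\ \max(D_i,D_{i-k})\ge1 .
\end{aligned}
\end{equation}
Every occurrence of $W$ in $(D_i)$ has a letter $3$ at some multiple $i$ of $k$, and it covers
the positions $i\pm k$. We distinguish three cases.

\emph{Case 1: $\sigma v\notin Z$ for some $v\in Z$.} The cycle of $\pi$ through $\sigma v$ is
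not invariant under $\sigma$. So it is loose, and its length $\ell'$ is at most $\ell$. If
$\ell'\ge\ell/(4k)$, then by \eqref{eq:shadow} the two sections $[0,\ell')$ satisfy (c).
Otherwise, choose a multiple $s$ of $k\ell'$ in $[\ell/4,\ell/2]$. The sequence $(D'_i)$ has
period $s$. So if $k\mid i$ and $D_i\ge3$, then by \eqref{eq:shadow} one of $D_{i+s-k}$,
$D_{i+s}$, $D_{i+s+k}$ is positive. Thus the component of $Z$ has shift $s$, and (a) holds.

\emph{Case 2: $\sigma v=\pi^{-s}v$ for some $v\in Z$ and $s_0\le\vert s\vert\le\ell/2$.} Then
$D'_i=D_{i+s}$, and (a) holds by \eqref{eq:shadow}.

\emph{Case 3: $\sigma$ moves each point of $Z$ by fewer than $s_0$ steps along $Z$.} We show
that (b) holds. As $\ell$ is large, all cycles of $g$ in $Z$, and hence all cycles of $\sigma$
in $Z$, have length at least $\ell/k>2k$. Suppose that $W^*$ occurs. A point of one of its
factors $3^k$ lies in a $\sigma$-run on which $D\ge2$. This run stays within distance $M$ of the
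point, so it consists exactly of the $k$ points of that factor. Applying powers of $g$, we see
that
\[
S(x)=\{x,\pi x,\dots,\pi^{k-1}x\}
\]
is a $\sigma$-run for every $x\in Z$.

The run $S(\pi x)$ arises from $S(x)$ by removing $x$ and adding $gx$. Hence
$S(\pi x)=\sigma^{\pm1}S(x)$. The negative sign would give $gx=\sigma^{-k}x=g^{-1}x$, which is
impossible. So $S(\pi x)=\sigma S(x)$, and $x$ is the first point of the $\sigma$-run $S(x)$. By
the same argument, $\pi x$ is the first point of $S(\pi x)$. Therefore $\pi x=\sigma x$ for all
$x\in Z$, contrary to the choice of $\sigma$.
\end{proof}

\end{document}
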